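\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\dd}{{\, \rm d}}
\newcommand{\hess}{{\rm Hess}}
\newcommand{\lmin}{\lambda_{\rm min}}
\newcommand{\lmax}{\lambda_{\rm max}}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Asymmetric Brascamp-Lieb Estimates\\ and the Sharp Divided Difference Inequality\\ for Log-concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Cordero-Erausquin and Lieb proved two inequalities for log-concave measures on $\R^n$: an $L^p$--$L^q$ covariance estimate of Brascamp-Lieb type, and a bound for the integral of the divided differences of a function by the integral of its gradient. We sharpen both. In the first we replace the weights by smaller ones, which are optimal among all monotone, homogeneous, rotation invariant weights. We also show that the natural guess, in which only powers of the Hessian appear, is false. In the second the known constant grew exponentially with $n$, and it was asked whether it is bounded. We prove that the best constant is $2\ln 2$ in every dimension. As an application we find the best constant in a Fisher information bound for marginals.
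\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification number: 26D10}}
\leftline{\footnotesize{\qquad Key Words: log-concavity, covariance, divided differences, needle decomposition}}

\section{Introduction}

Let $\Omega\subset\R^n$ be open and convex, and let $f:\Omega\to\R$ be a convex function, normalized so that
\begin{equation}\label{meas}
\dd\mu:=e^{-f(x)}\dd^n x
\end{equation}
is a probability measure on $\Omega$. The norms $\Vert\cdot\Vert_p$ and the covariance
$$\cov(g,h):=\int gh\dd\mu-\int g\dd\mu\int h\dd\mu$$
refer to $\mu$, and $p,q$ always satisfy $1/p+1/q=1$. We call $f$ {\em strictly convex} if it is $C^2$ and its Hessian $\hess_f$ is positive definite everywhere. The extreme eigenvalues of $\hess_f(x)$ are written $\lmin(x)$ and $\lmax(x)$.

For such $f$, the Brascamp-Lieb (BL) inequality \cite{BL} gives
\begin{equation}\label{BL}
|\cov(g,h)|\le\big\Vert\hess_f^{-1/2}\nabla g\big\Vert_2\,\big\Vert\hess_f^{-1/2}\nabla h\big\Vert_2\ .
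\end{equation}
On the line, Menz and Otto \cite{MO} found the asymmetric variant $|\cov(g,h)|\le\Vert g'\Vert_1\Vert h'/f''\Vert_\infty$. Both are cases of the main theorem of Carlen, Cordero-Erausquin and Lieb \cite{CCL}: for $2\le p\le\infty$,
\begin{equation}\label{CCL}
|\cov(g,h)|\le\big\Vert\hess_f^{-1/p}\nabla g\big\Vert_q\,\big\Vert\lmin^{(2-p)/p}\hess_f^{-1/p}\nabla h\big\Vert_p\ .
\end{equation}

The constant $1$ in (\ref{CCL}) is sharp, but the weights are not. At $p=\infty$, for instance, they ignore every eigenvalue except the least. When $n=1$ the second weight is $(f'')^{-1/q}$, so one might hope to use $\hess_f^{-1/q}$ in all dimensions. We shall see that this is impossible, and that the right weights are the following norms. For a positive definite matrix $H$, a vector $\xi\in\R^n$ and $0\le s\le1$, put
\begin{equation}\label{N}
N_s(H,\xi):=\max_{|e|=1}\frac{|\xi\cdot e|}{(e,He)^s}\ .
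\end{equation}
Here $(\cdot,\cdot)$ and the dot both denote the inner product. Note that $N_0(H,\xi)=|\xi|$ and $N_{1/2}(H,\xi)=|H^{-1/2}\xi|$.

To say in what sense these norms are optimal, call a Borel function $\Phi(H,\xi)\ge0$ a {\em weight of order $s$} if it is non-increasing in $H$ for the usual order on matrices, and
$$\Phi(tUHU^T,U\xi)=t^{-s}\Phi(H,\xi)\qquad\hbox{for all $t>0$ and all orthogonal $U$.}$$
Clearly $N_s$ is a weight of order $s$. The two expressions in (\ref{CCL}) are weights of orders $1/p$ and $1/q$, by the operator monotonicity of $t^{2/p}$.

\begin{thm}[Optimal asymmetric BL inequality]\label{main}
Let $1\le p\le\infty$.

\noindent{\rm (a)} If $f$ is strictly convex and $g,h\in L^2(\mu)$ are locally Lipschitz, then
\begin{equation}\label{new}
|\cov(g,h)|\le\big\Vert N_{1/p}(\hess_f,\nabla g)\big\Vert_q\,\big\Vert N_{1/q}(\hess_f,\nabla h)\big\Vert_p\ .
\end{equation}

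\noindent{\rm (b)} Let $\Phi,\Psi$ be weights of orders $1/p,1/q$ such that
\begin{equation}\label{other}
|\cov(g,h)|\le\big\Vert\Phi(\hess_f,\nabla g)\big\Vert_q\,\big\Vert\Psi(\hess_f,\nabla h)\big\Vert_p
\end{equation}
whenever $\mu$ is Gaussian and $g,h$ are linear. Then for all $f,g,h$ as in {\rm (a)}, the right side of {\rm (\ref{other})} is at least as large as the right side of {\rm (\ref{new})}.
\end{thm}

In particular (\ref{new}) implies (\ref{CCL}). The next statement measures the gain in terms of powers of the Hessian. It also covers powers that are not monotone in $H$, to which (b) does not apply.

\begin{cl}[The critical exponent]\label{power}
Let $2\le p\le\infty$ and $0\le\theta\le1$. The inequality
\begin{equation}\label{theta}
|\cov(g,h)|\le C\,\big\Vert\hess_f^{-1/p}\nabla g\big\Vert_q\,\big\Vert\lmin^{\theta-1/q}\hess_f^{-\theta}\nabla h\big\Vert_p
\end{equation}
holds with $C=1$, for all $f,g,h$ as in Theorem~\ref{main}, if $\theta\le1/2$. If $\theta>1/2$ and $n\ge2$, it holds with no constant $C$.
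\end{cl}

The right side of (\ref{theta}) decreases as $\theta$ increases, and (\ref{CCL}) is the case $\theta=1/p$. Passing to $\theta=1/2$ lowers the second weight by a factor that can be as large as $(\lmax/\lmin)^{1/2-1/p}$. The inequality without $\lmin$ is the case $\theta=1/q$, and it fails for every $p>2$.

Several extensions of (\ref{CCL}) are known. Arnaudon, Bonnefont and Joulin \cite{ABJ} go beyond log-concavity by means of intertwinings, and Nguyen \cite{Ng} treats convex measures; their asymmetric estimates again involve a least eigenvalue. Saumard and Wellner \cite{SW} study the line. The closest precedent for Theorem~\ref{main} is due to Khudiakova, Maas and Pedrotti \cite[Theorem 2.1]{KMP}. Assuming that $\hess_f\ge H$ for a fixed positive definite matrix $H$, they bound the $W_\infty$ distance from $\mu$ to an anisotropic log-Lipschitz perturbation. Since
$$N_1(H,\xi)=\max\{|v|\ :\ (v,Hv)\le\xi\cdot v\}\ ,$$
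their bound linearizes to the case $p=\infty$ of (\ref{new}), with the fixed matrix $H$ in place of $\hess_f(x)$.

The second theorem of \cite{CCL} bounds the mean divided difference of a function by $2^n$ times the mean length of its gradient. That paper lowers the constant to a multiple of $2^{n/2}$, observes that it is at least $2\ln2$ for $n=1$, and asks whether it is bounded in $n$. We determine it.

\begin{thm}[Sharp bound on divided differences]\label{diff}
Let $\mu$ be as in {\rm (\ref{meas})}, with $f$ convex. For every locally Lipschitz function $h$ on $\Omega$,
\begin{equation}\label{t1}
\int_\Omega\int_\Omega\frac{|h(x)-h(y)|}{|x-y|}\dd\mu(x)\dd\mu(y)\le2\ln2\int_\Omega|\nabla h|\dd\mu\ .
\end{equation}
The constant $2\ln2$ is the best possible for each $n\ge1$.
\end{thm}

\begin{remark}
The bound of order $2^{n/2}$ in \cite{CCL} uses the Cheeger constant of $\mu$ to handle distant pairs $x,y$. The recent proofs of the Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL,BK}) identify that constant up to a universal factor. We make no use of them. Our tool for both theorems is localization, which goes back to \cite{PW,KLS}, in the form given to it by Klartag \cite{Kl}. For (\ref{t1}) the obstacle is that the left side is quadratic in $\mu$, so that it is not an average of its values on needles. Section 3 gets around this with a pruning argument and a fixed point.
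\end{remark}

We prove Theorem~\ref{main}(a) and the positive part of Corollary~\ref{power} in Section 2, and inequality (\ref{t1}) in Section 3. All the optimality assertions made above are proved in Section 4. Section 5 returns to the application to conditional expectations in \cite{CCL} and gives its sharp form. Section 6, an appendix, supplies two technical points.

\section{Covariance Estimates}

We begin with the needle decomposition, in the form needed here and in Section 3.

\begin{thm}[Needle decomposition]\label{needle}
Let $n\ge2$. Let $F\in L^1(\mu)$ vanish outside a bounded set, with $\int F\dd\mu=0$. The supremum of $\int uF\dd\mu$ over $1$-Lipschitz functions $u$ on $\R^n$ is attained. Given any maximizer $u$, there is a measure $\nu$ on a set of indices $I$, and for each $I$ there are a line $\gamma_I(s)=x_I+se_I$ with $|e_I|=1$, an open interval $\Delta_I\subset\gamma_I^{-1}(\Omega)$ and a positive log-concave function $\sigma_I$ on $\Delta_I$, with the following properties. Put $\rho_I=\sigma_Ie^{-f\circ\gamma_I}$ on $\Delta_I$ and $\rho_I=0$ elsewhere.
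\begin{enumerate}
\item[{\rm (i)}] For measurable $\phi\ge0$ we have $\int\big(\int(\phi\circ\gamma_I)\rho_I\dd s\big)\dd\nu(I)\le\int\phi\dd\mu$, with equality if $\phi$ vanishes wherever $F$ does.
\item[{\rm (ii)}] For $\nu$-almost every $I$, $u(\gamma_I(s))=s$ on $\Delta_I$, and $\int(F\circ\gamma_I)\rho_I\dd s=0$.
\item[{\rm (iii)}] For $\nu$-almost every $I$, $\int_t^\infty(F\circ\gamma_I)\rho_I\dd s\ge0$ for all $t\in\R$.
\end{enumerate}
\end{thm}

Apart from (iii), this is contained in \cite[Theorems 1.4 and 1.5]{Kl}. Property (iii) is also known (see \cite[Theorem 5.9]{As}), and we derive it in the appendix. By (i), a $\mu$-null set meets almost every needle in a null set. Hence a locally Lipschitz $g$ satisfies $(g\circ\gamma_I)'=e_I\cdot(\nabla g)\circ\gamma_I$ almost everywhere on almost every needle.

On each needle we use the one-dimensional case of (\ref{CCL}), with an extra log-concave factor. The proof is the kernel argument of \cite{MO}; see also \cite{SW}.

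\begin{lm}\label{line}
Let $\rho=\sigma e^{-\phi}$ be a probability density on a bounded interval $(a,b)$, where $\sigma>0$ is log-concave, $\phi\in C^2[a,b]$ and $w:=\phi''>0$. For Lipschitz $g,h$ and $1\le p\le\infty$,
$$|\cov_\rho(g,h)|\le\Vert w^{-1/p}g'\Vert_{L^q(\rho)}\,\Vert w^{-1/q}h'\Vert_{L^p(\rho)}\ .$$
\end{lm}

\noindent{\bf Proof:} Let $\chi_s$ be the indicator function of $(s,b)$, and let $\Gamma(s,t)=\cov_\rho(\chi_s,\chi_t)\ge0$. Since $g=g(a)+\int g'(s)\chi_s\dd s$, and likewise for $h$,
$$\cov_\rho(g,h)=\iint g'(s)\Gamma(s,t)h'(t)\dd s\dd t\ .$$
The function $-\rho'/\rho-\phi'=-\sigma'/\sigma$ is non-decreasing, so its covariance with $\chi_s$ is non-negative. With $m(s)=\int_a^s\rho$, it follows that
\begin{align*}
\int\Gamma(s,t)w(t)\dd t=\cov_\rho(\chi_s,\phi')&\le\cov_\rho(\chi_s,-\rho'/\rho)\\
&=\rho(s)-(1-m(s))\rho(a+)-m(s)\rho(b-)\le\rho(s)\ .
\end{align*}
Thus both marginals of the measure $\Gamma(s,t)w(s)w(t)\dd s\dd t$ have density at most $w\rho$. Apply H\"older's inequality for this measure to $g'(s)/w(s)$ and $h'(t)/w(t)$. \qed

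\medskip
\noindent{\bf Proof of Theorem~\ref{main}(a):} Exhaust $\Omega$ by bounded open convex sets with closure in $\Omega$. Since $g,h\in L^2(\mu)$, it is enough to prove (\ref{new}) for the normalized restrictions of $\mu$ to these sets. We may therefore assume that $\Omega$ is bounded, that $f$ is strictly convex on a neighborhood of its closure, and that $g,h$ are Lipschitz. For $n=1$ the assertion is now Lemma~\ref{line}.

For $n\ge2$, apply Theorem~\ref{needle} to $F=h-\int h\dd\mu$. Let $\mu_I$ be the image of $\rho_I\dd s$ under $\gamma_I$. By (i),
$$\cov(g,h)=\int\Big(\int gF\dd\mu_I\Big)\dd\nu(I)\ .$$
By (ii), the inner integral is the mass of $\mu_I$ times the covariance of $g$ and $h$ for the normalized measure $\mu_I$. Use Lemma~\ref{line} with $\phi=f\circ\gamma_I$, so that $w=(e_I,\hess_fe_I)$. The definition (\ref{N}) gives
$$\frac{|e_I\cdot\nabla g|}{w^{1/p}}\le N_{1/p}(\hess_f,\nabla g)\ ,\qquad\frac{|e_I\cdot\nabla h|}{w^{1/q}}\le N_{1/q}(\hess_f,\nabla h)\ .$$
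Therefore
$$\Big|\int gF\dd\mu_I\Big|\le\big\Vert N_{1/p}(\hess_f,\nabla g)\big\Vert_{L^q(\mu_I)}\,\big\Vert N_{1/q}(\hess_f,\nabla h)\big\Vert_{L^p(\mu_I)}\ .$$
Integrate in $I$, and apply H\"older's inequality for $\nu$ and then (i). \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{power} for $\theta\le1/2$:} Let $H$ be positive definite with least eigenvalue $\lambda$, and let $|e|=1$. By the concavity of $t^{2\theta}$ we have $|H^\theta e|\le(e,He)^\theta$, and so $|\xi\cdot e|\le|H^{-\theta}\xi|\,(e,He)^\theta$. Since $(e,He)\ge\lambda$,
$$N_s(H,\xi)\le\lambda^{\theta-s}|H^{-\theta}\xi|\qquad\hbox{for }\ 0\le\theta\le\min\{s,1/2\}\ .$$
Insert this in (\ref{new}), with both exponents equal to $1/p$ in the first factor, and with $s=1/q\ge1/2$ in the second. \qed

\section{Divided Difference Estimates}

Inequality (\ref{t1}) will follow by slicing from a statement about sets.

\begin{prop}\label{sets}
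Let $n\ge2$, and let $A,B\subset\Omega$ be disjoint compact sets. If $\varphi$ is locally Lipschitz on $\Omega$, with $\varphi=0$ on $A$ and $\varphi=1$ on $B$, then
\begin{equation}\label{AB}
\int_A\int_B\frac{\dd\mu(x)\dd\mu(y)}{|x-y|}\le(\ln2)\,\mu(A\cup B)\int_\Omega|\nabla\varphi|\dd\mu\ .
\end{equation}
\end{prop}

The idea is to carry a unit mass from $A$ to $B$ along needles, with a flux that is bounded by a multiple of the density of $\mu$. The constant comes from the following elementary fact, proved in the appendix.

\begin{lm}\label{calc}
For all $l,m>0$ and $\lambda\in\R$,
$$\min\left\{\int_0^l\frac{e^{-\lambda t}}{m+t}\dd t\ ,\ \int_0^m\frac{e^{\lambda t}}{l+t}\dd t\right\}\le\ln2\ .$$
\end{lm}

\noindent{\bf Proof of Proposition~\ref{sets}:} We may assume that $A$ and $B$ have positive measure. Fix $\Lambda>0$ such that the left side of (\ref{AB}) exceeds $\Lambda\mu(A\cup B)$. It suffices to prove that
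\begin{equation}\label{goal}
\Lambda\le\ln2\int_\Omega|\nabla\varphi|\dd\mu\ .
\end{equation}

\smallskip
\noindent{\em Step 1: Pruning.} Write $U_X(x)=\int_X|x-y|^{-1}\dd\mu(y)$. We claim that there are compact sets $S\subset A$ and $T\subset B$, of positive measure, such that
\begin{equation}\label{core}
U_T\ge\Lambda\ \hbox{ everywhere on }S\ ,\qquad U_S\ge\Lambda\ \hbox{ everywhere on }T\ .
\end{equation}
The argument is the familiar one by which a graph of large average degree is shown to contain a subgraph of large minimum degree. For $S\subset A$ and $T\subset B$ let
$$E(S,T)=\int_S(U_T-\Lambda)\dd\mu-\Lambda\mu(T)=\int_T(U_S-\Lambda)\dd\mu-\Lambda\mu(S)\ .$$
Then $E(A,B)>0$. Starting from $S_0=A$ and $T_0=B$, define
$$S_{j+1}=\{x\in S_j:U_{T_j}(x)\ge\Lambda\}\ ,\qquad T_{j+1}=\{y\in T_j:U_{S_{j+1}}(y)\ge\Lambda\}\ .$$
The kernel is bounded and continuous on $A\times B$, so these sets are compact. Neither operation decreases $E$. Hence $S=\bigcap S_j$ and $T=\bigcap T_j$ satisfy $E(S,T)\ge E(A,B)>0$, which forces both to have positive measure. Dominated convergence gives (\ref{core}).

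\smallskip
\noindent{\em Step 2: Choice of the guiding function.} Let $\delta={\rm dist}(A,B)$, and define $k(r)=1/\max\{r,\delta\}$ for $r\in\R$. This function is non-increasing and Lipschitz, and $k(|x-y|)=|x-y|^{-1}$ on $A\times B$. Let $D$ be a closed ball containing $A\cup B$, and let $\mathcal U$ be the set of $1$-Lipschitz functions on $D$ that vanish at its center. For $u\in\mathcal U$ put
$$a=\min_Su\ ,\qquad b=\max_Tu\ ,$$
and define two probability densities with respect to $\mu$:
$$\alpha_u=\frac{1_S\,k(b-u)}{\int_Sk(b-u)\dd\mu}\ ,\qquad\beta_u=\frac{1_T\,k(u-a)}{\int_Tk(u-a)\dd\mu}\ .$$
Choose $y_0\in T$ with $u(y_0)=b$. For $x\in S$ we have $b-u(x)\le|x-y_0|$, and so the first denominator is at least $U_S(y_0)\ge\Lambda$. In the same way the second is at least $\Lambda$. Thus
\begin{equation}\label{ab}
\alpha_u\le\Lambda^{-1}1_S\,k(b-u)\ ,\qquad\beta_u\le\Lambda^{-1}1_T\,k(u-a)\ .
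\end{equation}

Let $F_u=\beta_u-\alpha_u$. We need a function $u$ that is a maximizer in Theorem~\ref{needle} for its own $F_u$. This is a variational inequality of the kind solved by Hartman and Stampacchia \cite{HS}, and the usual argument applies. By the Arzel\`a-Ascoli theorem, $\mathcal U$ is a compact convex subset of $L^2(D,{\rm d}x)$, on which the $L^2$ and uniform topologies agree. The map $u\mapsto F_ue^{-f}$ (taken to be zero off $S\cup T$) is continuous from $\mathcal U$ to $L^2(D,{\rm d}x)$. Let $\Pi$ be the nearest point projection onto $\mathcal U$. Schauder's theorem gives $u\in\mathcal U$ with $u=\Pi(u+F_ue^{-f})$, that is,
$$\int(v-u)F_u\dd\mu\le0\qquad\hbox{for all }v\in\mathcal U\ .$$
Fix this $u$, extend it to a $1$-Lipschitz function on $\R^n$, and write $F=F_u$. Since $F$ vanishes off $D$ and $\int F\dd\mu=0$, the function $u$ maximizes $\int vF\dd\mu$ among all $1$-Lipschitz functions $v$ on $\R^n$.

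\smallskip
\noindent{\em Step 3: The flux along a needle.} Apply Theorem~\ref{needle} to $F$ and $u$, and fix $I$ for which (ii) and (iii) hold. The flux
$$V_I(s):=\int_s^\infty(F\circ\gamma_I)\rho_I\dd r=-\int_{-\infty}^s(F\circ\gamma_I)\rho_I\dd r$$
is non-negative by (iii). We claim that
\begin{equation}\label{flux}
0\le V_I(s)\le\frac{\ln2}{\Lambda}\,\rho_I(s)\qquad\hbox{for all }s\ .
\end{equation}
Outside $\Delta_I$ the flux vanishes. In any case, dropping the negative terms gives
$$V_I(s)\le\int_{-\infty}^s(\alpha_u\circ\gamma_I)\rho_I\dd r\qquad\hbox{and}\qquad V_I(s)\le\int_s^\infty(\beta_u\circ\gamma_I)\rho_I\dd r\ .$$
Since $u(\gamma_I(r))=r$ on $\Delta_I$, the first integrand vanishes for $r<a$ and the second for $r>b$. So $V_I(s)=0$ unless $s\in\Delta_I$ and $a<s<b$. For such $s$, (\ref{ab}) yields
$$\Lambda V_I(s)\le\min\left\{\int_a^s\frac{\rho_I(r)}{b-r}\dd r\ ,\ \int_s^b\frac{\rho_I(r)}{r-a}\dd r\right\}\ .$$
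As $\rho_I$ is log-concave, there is a $\lambda$ such that $\rho_I(r)\le\rho_I(s)e^{\lambda(r-s)}$ for all $r$. Lemma~\ref{calc}, with $l=s-a$ and $m=b-s$, now proves (\ref{flux}).

\smallskip
\noindent{\em Step 4: Conclusion.} Let $C\subset\Omega$ be the convex hull of $S\cup T$, a compact set. On the interval $\gamma_I^{-1}(C)$ the function $\varphi\circ\gamma_I$ is Lipschitz. The flux $V_I$ vanishes at the ends of this interval and outside it, and $V_I'=-(F\circ\gamma_I)\rho_I$. Recall that $\varphi=0$ on $S$ and $\varphi=1$ on $T$. By (i), integration by parts, (\ref{flux}) and (i) again,
$$1=\int\varphi F\dd\mu=\int\Big(\int(\varphi\circ\gamma_I)'\,V_I\dd s\Big)\dd\nu(I)\le\frac{\ln2}{\Lambda}\int_\Omega|\nabla\varphi|\dd\mu\ .$$
This is (\ref{goal}). \qed

\medskip
\noindent{\bf Proof of inequality (\ref{t1}):} First let $n\ge2$. Fix a compact set $X\subset\Omega$ and $\varepsilon>0$. For $t\in\R$, apply Proposition~\ref{sets} with
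$$A=X\cap\{h\le t\}\ ,\qquad B=X\cap\{h\ge t+\varepsilon\}\ ,\qquad\varphi=\min\{1,(h-t)_+/\varepsilon\}\ .$$
We have $\mu(A\cup B)\le1$, and $|\nabla\varphi|=\varepsilon^{-1}|\nabla h|1_{\{t<h<t+\varepsilon\}}$ almost everywhere. Integration in $t$ gives
$$\int_X\int_X\frac{(h(y)-h(x)-\varepsilon)_+}{|x-y|}\dd\mu(x)\dd\mu(y)\le\ln2\int_\Omega|\nabla h|\dd\mu\ .$$
Let $\varepsilon$ decrease to $0$ and $X$ increase to $\Omega$. By symmetry in $x$ and $y$, the left side tends to half the left side of (\ref{t1}).

For $n=1$, apply the case $n=2$ to the product of $\mu$ with the uniform probability measure on $(0,\varepsilon)$, with $h$ independent of the second variable. Then let $\varepsilon\to0$ and use Fatou's lemma. \qed

\begin{remark}
Apart from the triangle inequality, the only geometry used in this section is Theorem~\ref{needle}, which Klartag proves on weighted manifolds. The same proof therefore gives (\ref{t1}) on a complete connected Riemannian manifold with a probability measure $e^{-f}\dd{\rm vol}$, where $f$ is smooth and ${\rm Ric}+\hess_f\ge0$, and where $|x-y|$ is read as the geodesic distance.
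\end{remark}

\section{Examples and Optimality}

{\bf (1.) The weights in (\ref{new}) cannot be lowered:} We prove Theorem~\ref{main}(b). It suffices to show that
\begin{equation}\label{point}
\Phi(H,\xi)\,\Psi(H',\eta)\ge\frac{|\xi\cdot e|}{(e,He)^{1/p}}\ \frac{|\eta\cdot e'|}{(e',H'e')^{1/q}}
\end{equation}
for all positive definite $H,H'$, all $\xi,\eta$, and all unit vectors $e,e'$. Indeed, we may then maximize over $e$ and $e'$, substitute $(\hess_f(x),\nabla g(x))$ and $(\hess_f(x'),\nabla h(x'))$ for $(H,\xi)$ and $(H',\eta)$, and take the $L^q$ norm in $x$ and the $L^p$ norm in $x'$.

By rotation invariance we may assume that $e'=e$, and by homogeneity that $(e,He)=(e,H'e)=1$. Let $P$ be the orthogonal projection onto the line of $e$. Given $\varepsilon>0$, the matrix
$$Q=(1+\varepsilon)P+M({\rm Id}-P)$$
dominates both $H$ and $H'$ once $M$ is large. Apply (\ref{other}) to the Gaussian measure with $\hess_f=Q$, and to $g=\xi\cdot x$, $h=\eta\cdot x$. By monotonicity,
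$$|(\xi,Q^{-1}\eta)|\le\Phi(Q,\xi)\Psi(Q,\eta)\le\Phi(H,\xi)\Psi(H',\eta)\ .$$
As $M\to\infty$ and then $\varepsilon\to0$, the left side tends to $|\xi\cdot e|\,|\eta\cdot e|$. This proves (\ref{point}).

\medskip
{\bf (2.) The exponent $\theta$ cannot exceed $1/2$:} We complete the proof of Corollary~\ref{power}. Take $n=2$; for larger $n$, multiply the example by standard Gaussian factors. Let
$$f_1(x)=\tfrac12|x|^2+\sqrt{1+|x|^2}+c\ ,$$
where $c$ is the normalizing constant. Then ${\rm Id}\le\hess_{f_1}\le2\,{\rm Id}$. For $0<\varepsilon\le1$ put
$$f(x)=f_1(x_1,x_2/\varepsilon)+\ln\varepsilon\ ,\qquad g=x_1^2\ ,\qquad h=|\partial_2f|\ .$$
We have $1\le\lmin\le2$ and $\lmax\le2\varepsilon^{-2}$. The law of $x_1$ does not depend on $\varepsilon$, so the first norm in (\ref{theta}) stays bounded. If $e_2$ is the second coordinate vector, then $\nabla h=\pm\hess_fe_2$ almost everywhere, and
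$$|\hess_f^{-\theta}\nabla h|\le(2\varepsilon^{-2})^{1-\theta}\ .$$
The right side of (\ref{theta}) is therefore $O(\varepsilon^{2\theta-2})$.

On the other hand, the conditional expectation of $h$ given $x_1$ equals
$$\frac2\varepsilon\left(\int_\R\exp\Big(-\tfrac12t^2-\sqrt{1+x_1^2+t^2}+\sqrt{1+x_1^2}\,\Big)\dd t\right)^{-1}\ .$$
This is a strictly decreasing function of $x_1^2$. Hence $\cov(g,h)=-c'/\varepsilon$, with $c'>0$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we see that (\ref{theta}) requires $2\theta-2\le-1$.

\medskip
{\bf (3.) The constant $2\ln2$ is needed in every dimension:} We thicken the one-dimensional example of \cite{CCL}. Let $\mu$ be uniform on $(-1,1)\times(0,\varepsilon)^{n-1}$, and let $h=\min\{1,(x_1)_+/\varepsilon\}$. For $\varepsilon<1$ we have $\int|\nabla h|\dd\mu=1/2$. By Fatou's lemma, the lower limit of the left side of (\ref{t1}) as $\varepsilon\to0$ is at least
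$$\frac12\int_0^1\int_0^1\frac{\dd s\dd t}{s+t}=\ln2\ .$$
This finishes the proof of Theorem~\ref{diff}. The density of $\mu$ is a limit, in $L^1$ and almost everywhere, of densities $e^{-f}$ with $f$ strictly convex on all of $\R^n$. By Fatou's lemma again, the constant is optimal in that smaller class too.

\section{Application to Conditional Expectations}

We use the notation of \cite{BL,CCL}. Let $f$ be strictly convex on $\R^{m+n}$, and write $x=(y,z)$ with $y\in\R^m$ and $z\in\R^n$. Subscripts on functions denote gradients. The symbols $\langle\cdot\rangle_z$ and $\cov_z$ denote conditional expectation and covariance given $y$, while $\langle\cdot\rangle_y$ and $\langle\cdot\rangle_x$ denote expectations under $\mu$.

Suppose that $\lmax(x)/\lmin(x)\le K$ for all $x$. In \cite[Section 5]{CCL}, inequality (\ref{CCL}) is used to prove the Fisher information bound
\begin{equation}\label{fisher}
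\left\langle\frac{|(\langle h\rangle_z)_y|^2}{\langle h\rangle_z}\right\rangle_y\le C\left\langle\frac{|h_x|^2}h\right\rangle_x
\end{equation}
with $C=2K^2$. Theorem~\ref{main} yields the best constant, which grows only linearly in $K$.

\begin{thm}[Gradients of conditional expectations]\label{cond}
Let $h$ be $C^1$ with bounded gradient. Under the assumption above, for almost every $y$,
\begin{equation}\label{grad}
|(\langle h\rangle_z)_y|\le\frac{K+1}{2\sqrt K}\,\langle|h_x|\rangle_z\ .
\end{equation}
If also $h>0$, then {\rm (\ref{fisher})} holds with $C=(K+1)^2/(4K)$. Both constants are optimal.
\end{thm}

\noindent{\bf Proof:} Put $\tau=(K-1)/(2\sqrt K)$, so that $1+\tau^2=(K+1)^2/(4K)$. Let $H=\hess_f(x)$, and let $e$ be a unit vector. From $(\lmax-H)(H-\lmin)\ge0$ we get the Kantorovich inequality
$$|He|^2\le(\lmax+\lmin)(e,He)-\lmax\lmin\le(1+\tau^2)(e,He)^2\ .$$
Hence $|(v,He)|\le\tau(e,He)$ for every unit vector $v$ orthogonal to $e$. Taking $v$ in the $y$ directions and $e$ in the $z$ directions, we find
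$$N_1\big(f_{zz},(f_y\cdot v)_z\big)\le\tau\ .$$

Restrict $z$ for the moment to a ball of radius $R$, so that we may differentiate under the integral:
$$(\langle h\rangle_z)_y\cdot v=\langle h_y\cdot v\rangle_z-\cov_z(h,f_y\cdot v)\ .$$
By (\ref{new}) with $p=\infty$, the covariance is at most $\tau\langle|h_z|\rangle_z$ in absolute value. Therefore
$$|(\langle h\rangle_z)_y|\le\langle|h_y|+\tau|h_z|\rangle_z\le\sqrt{1+\tau^2}\,\langle|h_x|\rangle_z\ .$$
Integrate this along segments in $y$ and let $R\to\infty$. An integrable log-concave function decays exponentially, so dominated convergence applies, and it also shows that $\langle|h_x|\rangle_z$ is continuous in $y$. Thus $\langle h\rangle_z$ is Lipschitz and satisfies (\ref{grad}). Then (\ref{fisher}) follows from $\langle|h_x|\rangle_z^2\le\langle h\rangle_z\langle|h_x|^2/h\rangle_z$.

For optimality take $m=n=1$, and let $f$ be the normalized quadratic with $f_{zz}=1$, $f_{yz}=\tau$ and $f_{yy}=1+2\tau^2$, centered at the origin. Its Hessian has trace $2(1+\tau^2)$ and determinant $1+\tau^2$, so the ratio of its eigenvalues is $K$. For $h=y-\tau z$ we have $\langle h\rangle_z=(1+\tau^2)y$, which gives equality in (\ref{grad}). The functions $2+\sin(\varepsilon(y-\tau z))$ give equality in (\ref{fisher}) in the limit $\varepsilon\to0$. For larger $m,n$, add standard Gaussian factors. \qed

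\section{Appendix}

\noindent{\bf Derivation of Theorem~\ref{needle}:} Apply \cite[Theorems 1.4 and 1.5]{Kl} to $\R^n$ with Lebesgue measure, and to the function $Fe^{-f}$ extended by zero. These theorems say the following. A maximizer exists. Given a maximizer $u$, let $\Sigma$ be the union of all open segments along which $u$ increases with slope $1$. Then:
\begin{itemize}
\item The relation $|u(x)-u(y)|=|x-y|$ is an equivalence relation on the measurable set $\Sigma$. Its classes are open intervals of lines, parametrized by $u$ at unit speed.
\item Lebesgue measure on $\Sigma$ is an integral, against a measure $\nu$ on the set of classes, of measures on the classes with positive log-concave densities $\sigma_I$. The union of a $\nu$-measurable family of classes is measurable.
\item The function $Fe^{-f}$ vanishes almost everywhere off $\Sigma$, and has integral zero on almost every class.
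\end{itemize}
Multiplying by $e^{-f}$ and intersecting the classes with $\Omega$ gives (i) and (ii).

To prove (iii), let $\pi$ be a coupling of $F_-\mu$ and $F_+\mu$ that is optimal for the cost $|x-y|$. By Kantorovich duality, $u(y)-u(x)=|x-y|$ for $\pi$-almost every $(x,y)$. Both marginals are carried by $\Sigma$. So for almost every pair, $x$ and $y$ lie in the same class and $u(y)\ge u(x)$.

Fix $t$, let $\mathcal E$ be the family of classes for which $\int_t^\infty(F\circ\gamma_I)\rho_I\dd s<0$, and let $Y$ be the part of their union where $u>t$. For $\pi$-almost every pair, $x\in Y$ implies $y\in Y$. Hence $\int_YF\dd\mu\ge0$, which forces $\nu(\mathcal E)=0$. Let $t$ run through the rationals and use continuity in $t$. \qed

\medskip
\noindent{\bf Proof of Lemma~\ref{calc}:} Put
$$\kappa=\frac1{2-2\ln2}=1.629\ldots\ ,\qquad c=\kappa\ln2=\kappa-\frac12\ ,\qquad r_1=\frac c{c-1}>8\ .$$
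For $r>0$ define
$$\omega(r)=\kappa\Big(\frac1r-1\Big)\ ,\qquad G(r)=\int_0^r\frac{e^{\omega(r)t}}{1+t}\dd t\ .$$
When $\lambda=\kappa(1/m-1/l)$, the two integrals in the lemma equal $G(l/m)$ and $G(m/l)$ respectively. The first integral decreases with $\lambda$ and the second increases. So it suffices to prove that $G(r)\le\ln2$ for all $r>0$.

If $r\ge3$ then $\omega(r)\le-1$. Since $(1+t)^{-1}\le\frac12+\frac12(1-t)_+$ for $t\ge0$,
$$G(r)\le\int_0^\infty\frac{e^{-t}}{1+t}\dd t\le\frac12+\frac1{2e}<0.69<\ln2\ .$$

For $0<r\le3$, let
$$W(r)=e^{\omega(r)}(G(r)-\ln2)=\int_1^{1+r}\frac{e^{\omega(r)v}}v\dd v-e^{\omega(r)}\ln2\ ,$$
so that $W(1)=0$. For $r\ne1$, differentiation gives
$$e^{-\omega(r)}W'(r)=\frac{e^{\kappa(1-r)}}{1+r}-\frac{e^{\kappa(1-r)}-1}{r(1-r)}+\frac c{r^2}\ ,$$
that is,
\begin{equation}\label{W}
r^2(1-r^2)e^{-\omega(r)}W'(r)=(1+r)\big(c-(c-1)r\big)-r(1+r^2)e^{\kappa(1-r)}\ .
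\end{equation}
We claim that the right side is non-negative on $(0,3]$. Then $W$ increases on $(0,1]$ and decreases on $[1,3]$, so $W\le0$, as required.

The claim says that the function
$$\zeta(r)=\ln\frac{r(1+r^2)}{(1+r)(c-(c-1)r)}+\kappa(1-r)$$
is non-positive. We have $\zeta(1)=0$ and $\zeta'(1)=\frac12+c-\kappa=0$, so it is enough to check that $\zeta$ is concave. Now
$$\zeta''(r)=-\frac1{r^2}+\frac{2(1-r^2)}{(1+r^2)^2}+\frac1{(1+r)^2}+\frac1{(r_1-r)^2}\ ,$$
and the last term is less than $1/25$ on $(0,3]$. For $r\le1$, the second and third terms are at most $1/(2r^2)$ and $1/(4r^2)$, so $\zeta''<-\frac14+\frac1{25}<0$. For $1\le r\le3$, the second term is non-positive and $r^{-2}-(1+r)^{-2}\ge\frac7{144}>\frac1{25}$, so again $\zeta''<0$. \qed

\begin{thebibliography}{99}

\bibitem{ABJ} M.~Arnaudon, M.~Bonnefont and A.~Joulin, {\em Intertwinings and generalized Brascamp-Lieb inequalities}, arXiv:1602.03836.

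\bibitem{As} R.~Assouline, {\em Curvature-dimension for autonomous Lagrangians}, arXiv:2409.08001.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, {\em A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, {\em Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture}, arXiv:2610.05474.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, {\em On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976), 366--389.

\bibitem{CCL} E.~A.~Carlen, D.~Cordero-Erausquin and E.~H.~Lieb, {\em Asymmetric covariance estimates of Brascamp-Lieb type and related inequalities for log-concave measures}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 49} (2013), 1--12; arXiv:1106.0709.

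\bibitem{HS} P.~Hartman and G.~Stampacchia, {\em On some non-linear elliptic differential-functional equations}, Acta Math. {\bf 115} (1966), 271--310.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, {\em Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. {\bf 13} (1995), 541--559.

\bibitem{KMP} K.~A.~Khudiakova, J.~Maas and F.~Pedrotti, {\em $L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model}, arXiv:2402.04151.

\bibitem{Kl} B.~Klartag, {\em Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. {\bf 249} (2017), no.~1180; arXiv:1408.6322.

\bibitem{MO} G.~Menz and F.~Otto, {\em Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential}, Ann. Probab. {\bf 41} (2013), 2182--2224.

\bibitem{Ng} V.~H.~Nguyen, {\em $\Phi$-entropy inequalities and asymmetric covariance estimates for convex measures}, arXiv:1810.07141.

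\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, {\em An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. {\bf 5} (1960), 286--292.

\bibitem{SW} A.~Saumard and J.~A.~Wellner, {\em On the isoperimetric constant, covariance inequalities and $L_p$-Poincar\'e inequalities in dimension one}, arXiv:1711.00668.

\end{thebibliography}

\end{document}
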